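\documentclass[11pt,reqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\dd}{{\rm d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Convergence of the solutions of the nonlinear discounted\\
Hamilton--Jacobi equation: a proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H(x,p,u)$ be a continuous Hamiltonian over a closed manifold, convex and superlinear in $p$ and non-decreasing in $u$, and let $c$ be the critical value of $H(\cdot,\cdot,0)$. Chen, Fathi, Zavidovique and Zhang proved that, under a non-degeneracy condition on Mather measures, all viscosity solutions of
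$$H(x,d_xu_\lambda,\lambda u_\lambda(x))=c$$
converge to the same critical solution as $\lambda\to0^+$, and they identified this limit. We give a short proof under the same hypotheses. One application of the Hahn--Banach theorem produces $C^1$ strict subsolutions of the discounted equations. These barriers yield both the a priori bounds and the identification of the limit. The proof uses no calibrated curves, no occupation measures and no compactness argument for measures.
\end{abstract}

\noindent\textbf{\textit{Key words and phrases---}} Vanishing discount, viscosity solutions, Mather measures, strict subsolutions.

\noindent 2020 \emph{Mathematics Subject Classification.} 35B40, 35F21, 37J51, 49L25.

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold and $H:T^*M\times\R\to\R$ is continuous, convex and superlinear in $p$, and non-decreasing in $u$. There is exactly one constant $c$, the \emph{critical value}, for which
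\begin{equation}\label{HJ0}\tag{HJ$_0$}
H(x,d_xu,0)=c\quad\text{in }M
\end{equation}
has a viscosity solution. This note concerns the behavior, as $\lambda\to0^+$, of the solutions of
\begin{equation}\label{HJl}\tag{HJ$_\lambda$}
H(x,d_xu,\lambda u(x))=c\quad\text{in }M.
\end{equation}
There are two difficulties. Equation \eqref{HJ0} has many solutions, so compactness does not give convergence. Also, $H$ need not be strictly increasing in $u$, so the usual comparison principle is not available to bound the solutions of \eqref{HJl}.

The model case $H=u+G(x,p)$ goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Constraints on the limit points were found in \cite{Gomes,IS}, and convergence was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Nonlinear dependence on $u$ was treated in \cite{WYZ,Chen}, among others, and a discount allowed to vanish off the Aubry set in \cite{Zav}. Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} then showed that strict monotonicity is needed only on average with respect to Mather measures. Theirs is the theorem that we prove again here.

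The proof in \cite{CFZZ} follows calibrated curves twice. A dichotomy along such curves gives the a priori bounds, and exponentially weighted measures carried by them identify the limit. The shortest earlier argument that we know is the recent one of Ni and Zavidovique \cite{NZ}. They replace the weighted measures by ordinary time averages, taken up to a stopping time. Their proof still needs the existence of calibrated curves, a bound on their speed, and the fact that the time averages accumulate on Mather measures. It also assumes that $H$ is strictly increasing in $u$, and takes the a priori bounds from the comparison principle.

The proof below needs none of these steps. If a subsolution $w$ of \eqref{HJ0} satisfies the selection constraints strictly, we find a number $A\ge0$ and a function $\psi\in C^1(M)$, both independent of $\lambda$, such that
\begin{equation}\label{ansatz}
(1-A\lambda)\,w+\lambda\psi
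\end{equation}
is, after smoothing $w$, a strict classical subsolution of \eqref{HJl} for small $\lambda$. By the very definition of viscosity solutions, it lies below every solution of \eqref{HJl}. This one inequality resolves both difficulties.

\subsection{Setting}

The hypotheses are those of \cite{CFZZ}. They bear on a continuous Lagrangian $L:TM\times\R\to\R$, and the Hamiltonian is
\begin{equation}\label{defH}
H(x,p,u)=\sup_{v\in T_xM}\big[p(v)-L(x,v,u)\big].
\end{equation}
We write $L^0=L(\cdot,\cdot,0)$ and $H^0=H(\cdot,\cdot,0)$.
\begin{itemize}
\item[\bf(L0)] $L$ is non-increasing in $u$.
\item[\bf(L1)] $L$ is convex in $v$.
\item[\bf(L2)] For all $k,r\ge0$, the function $k\|v\|_x-L(x,v,u)$ is bounded above on $TM\times[-r,r]$.
\item[\bf(L3)] The derivative $\frac{\partial L}{\partial u}(x,v,0)$ exists everywhere. If we set $a(x,v):=-\frac{\partial L}{\partial u}(x,v,0)$, then
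$$L(x,v,u)=L^0(x,v)-u\,a(x,v)+o(|u|)\quad\text{as }u\to0,$$
uniformly on compact subsets of $TM$.
\end{itemize}
It follows that $H$ has the properties listed at the start, with superlinearity uniform for bounded $u$. The function $a$ is non-negative by {\bf(L0)}. It is continuous, being a locally uniform limit of continuous difference quotients.

A Borel probability measure $\mu$ on $TM$ is \emph{closed} if $\int\|v\|_x\,\dd\mu<\infty$ and $\int d_x\psi(v)\,\dd\mu=0$ for every $\psi\in C^1(M)$. A \emph{Mather measure} is a closed measure with $\int L^0\,\dd\mu=-c$. Let $\Mis$ be the set of Mather measures. The last hypothesis is the following.
\begin{itemize}
\item[\bf(L4)] $\int a\,\dd\mu>0$ for every $\mu\in\Mis$.
\end{itemize}
Solutions and subsolutions are continuous and are understood in the viscosity sense, with $C^1$ test functions. Those of \eqref{HJ0} are called \emph{critical}.

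\subsection{Main results}

The two statements below are Theorems 1.1 and 1.2 of \cite{CFZZ}. Only the proofs are new.

\begin{thm}\label{bounds}
Assume {\bf(L0)}--{\bf(L4)}. Then \eqref{HJl} has a solution for each $\lambda>0$. The set of all solutions, for all $\lambda>0$, is uniformly bounded. For each $\lambda_0>0$, the solutions with $0<\lambda\le\lambda_0$ are equi-Lipschitz.
\end{thm}

\begin{thm}\label{main}
Assume {\bf(L0)}--{\bf(L4)}, and let $\mathcal S$ be the set of critical subsolutions $w$ such that
\begin{equation}\label{constraint}
\int_{TM}w(x)\,\frac{\partial L}{\partial u}(x,v,0)\,\dd\mu\ge0,\quad\text{that is,}\quad\int_{TM}aw\,\dd\mu\le0,\qquad\text{for all }\mu\in\Mis.
\end{equation}
Then $\mathcal S$ has a largest element $u_0$, this function is a solution of \eqref{HJ0}, and
$$\sup\big\{\|u_\lambda-u_0\|_\infty: u_\lambda\text{ solves \eqref{HJl}}\big\}\longrightarrow0\quad\text{as }\lambda\to0^+.$$
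\end{thm}

\begin{rems}
Several ingredients come from earlier work.
\begin{enumerate}
\item The proof that limit points satisfy \eqref{constraint} is the usual one \cite{Gomes,DFIZ,CFZZ}, and so is the use of Perron's method. Our contribution is the barrier \eqref{ansatz} and its use for the bounds and for the maximality of the limit.
\item Convex duality was applied to the vanishing discount problem by Ishii, Mitake and Tran \cite{IMT}. They use it for each $\lambda$ and each point, to obtain a measure representing the discounted solution. Here it is used at $\lambda=0$ only, to obtain a test function.
\item The closest relative of Lemma \ref{multiplier} that we know is in the work of Ni and Yan on Lyapunov stability \cite[Proposition 1.2 and Section 3]{NY}. For Hamiltonians $G(x,p)+W(x,u)$, they show that positivity of $\partial_uW$ on Mather measures amounts to the existence of a strict subsolution of a perturbed equation.
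\item Convex combination with a strict subsolution is a classical device \cite{IshiiE}, and the term $\lambda\psi$ is in the spirit of the perturbed test functions of Evans \cite{Evans}. Auxiliary linear programs play a similar role for bias optimality in finite Markov decision problems \cite{Denardo}.
\end{enumerate}
\end{rems}

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the standard facts that we use and draws two easy consequences. Section \ref{sec:lemma} provides $A$ and $\psi$, and Section \ref{sec:barrier} constructs the barriers. Theorems \ref{bounds} and \ref{main} are proved in Sections \ref{sec:bounds} and \ref{sec:conv}. Section \ref{sec:ext}, which is not needed for them, treats the discounts of arbitrary order considered in \cite{NZ}.

\section{Preliminaries}\label{sec:prelim}

Replacing $L$ by $L+c$, we assume from now on that $c=0$. We fix a critical solution $\hat u$, see \cite{LPV,Fathi}. Besides its existence, we use three standard facts on viscosity solutions.
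\begin{itemize}
\item[\bf(V1)] (Lipschitz bound and smoothing; \cite{Fathi}, \cite[Theorem 8.5]{FM}.) Let $G\in C(T^*M)$ be convex and uniformly coercive in $p$, and let $w$ be a subsolution of $G(x,d_xw)=0$. Then $w$ is Lipschitz with constant $\sup\{\|p\|_x:G(x,p)\le0\}$. For each $\delta>0$ there is $w_\delta\in C^\infty(M)$ with $\|w_\delta-w\|_\infty\le\delta$ and $G(x,d_xw_\delta)\le\delta$ on $M$.
\item[\bf(V2)] (Stability; \cite{Barles}.) If $G_n\to G$ locally uniformly in $C(T^*M)$, then a uniform limit of solutions of $G_n(x,d_xu)=0$ solves $G(x,d_xu)=0$.
\item[\bf(V3)] (Perron's method; \cite{IshiiP,Barles}.) If $u_-\le u_+$ are a subsolution and a supersolution of \eqref{HJl}, there is a solution between them. It is continuous because $H$ is coercive.
\end{itemize}

Choose $K>0$ such that $H^0(x,p)\le1$ implies $\|p\|_x\le K$. By {\bf(L2)}, there is a compact set $S=\{(x,v):\|v\|_x\le R\}$, with $R>0$, such that
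\begin{equation}\label{outside}
L(x,v,u)\ge(K+1)\|v\|_x+1\quad\text{for }(x,v)\notin S,\ |u|\le1.
\end{equation}

\begin{lem}\label{closed}
{\rm(a)} If $\lambda\ge0$, $u$ is a subsolution of \eqref{HJl} and $\mu$ is closed, then $\int L(x,v,\lambda u(x))\,\dd\mu\ge0$. In particular $\int L^0\,\dd\mu\ge0$.

{\rm(b)} Every Mather measure is supported in $S$.
\end{lem}

\begin{proof}
Apply {\bf(V1)} to $u$ and $G(x,p)=H(x,p,\lambda u(x))$. By \eqref{defH},
$$g_\delta(x,v):=L(x,v,\lambda u(x))-d_xu_\delta(v)+\delta\ge0.$$
Integrating and letting $\delta\to0$ gives (a). Now take $\lambda=0$, $u=\hat u$ and $\delta\le1$. Then $\|d_xu_\delta\|_x\le K$, so $g_\delta\ge1$ outside $S$. For $\mu\in\Mis$ we get $\mu(TM\setminus S)\le\int g_\delta\,\dd\mu=\delta$, which proves (b).
\end{proof}

\begin{lem}\label{touch}
Let $\lambda>0$, and let $\varphi\in C^1(M)$ satisfy $H(x,d_x\varphi,\lambda\varphi(x))<0$ on $M$. Then $u>\varphi$ for every solution $u$ of \eqref{HJl}.
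\end{lem}

\begin{proof}
At a minimum point $x$ of $u-\varphi$ we have $H(x,d_x\varphi,\lambda u(x))\ge0>H(x,d_x\varphi,\lambda\varphi(x))$. As $H$ is non-decreasing in its last variable, $u(x)>\varphi(x)$.
\end{proof}

\section{A Lagrange multiplier lemma}\label{sec:lemma}

The next lemma turns an inequality for all Mather measures into a pointwise inequality. The function $\psi$ is the multiplier for the constraint that $\mu$ be closed, and $A$ is the multiplier for the constraint $\int L^0\,\dd\mu\le0$.

\begin{lem}\label{multiplier}
Let $f\in C(S)$ satisfy $\int f\,\dd\mu<0$ for all $\mu\in\Mis$. Then there are $A\ge0$ and $\psi\in C^1(M)$ such that
$$d_x\psi(v)+f(x,v)<A\,L^0(x,v)\quad\text{for all }(x,v)\in S.$$
\end{lem}

\begin{proof}
Otherwise the convex set $\{AL^0-d\psi-f: A\ge0,\ \psi\in C^1(M)\}\subset C(S)$ is disjoint from the open convex cone of positive functions. By the Hahn--Banach theorem, some non-zero continuous linear form is $\ge0$ on the cone and $\le0$ on the convex set. By the Riesz theorem, we may take it to be a probability measure $\mu$ on $S$. Thus
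$$A\int L^0\,\dd\mu-\int d_x\psi(v)\,\dd\mu\le\int f\,\dd\mu\qquad\text{for all }A\ge0,\ \psi\in C^1(M).$$
Multiplying $\psi$ by arbitrary real numbers shows that $\mu$ is closed. Letting $A\to\infty$ gives $\int L^0\,\dd\mu\le0$, so $\mu\in\Mis$ by Lemma \ref{closed}(a). Taking $A=0$ and $\psi=0$ gives $\int f\,\dd\mu\ge0$, a contradiction.
\end{proof}

\section{Construction of the barriers}\label{sec:barrier}

\begin{prop}\label{barrier}
Let $w$ be a critical subsolution such that $\int aw\,\dd\mu<0$ for all $\mu\in\Mis$. Then there are functions $\varphi_\lambda\in C^1(M)$, converging uniformly to $w$ as $\lambda\to0^+$, such that for all small $\lambda>0$,
\begin{equation}\label{strict}
H(x,d_x\varphi_\lambda,\lambda\varphi_\lambda(x))<0\quad\text{on }M.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{multiplier} and the compactness of $S$, there are $A\ge0$, $\psi\in C^1(M)$ and $\theta>0$ with
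$$d_x\psi(v)\le AL^0-aw-\theta\quad\text{on }S.$$
Let $w_{\lambda^2}$ be the smoothing of $w$ given by {\bf(V1)} with $G=H^0$ and $\delta=\lambda^2$, so that $d_xw_{\lambda^2}(v)\le L^0+\lambda^2$ on $TM$. Set
$$\varphi_\lambda=(1-A\lambda)\,w_{\lambda^2}+\lambda\psi.$$
Then $\varphi_\lambda\to w$ uniformly. For small $\lambda$ we have $A\lambda\le1$, $\|d_x\varphi_\lambda\|_x\le K+1$ and $|\lambda\varphi_\lambda|\le1$.

On $S$, the two inequalities above combine to give
\begin{align*}
d_x\varphi_\lambda(v)&\le(1-A\lambda)(L^0+\lambda^2)+\lambda(AL^0-aw-\theta)\\
&\le L^0-\lambda aw-\lambda\theta+\lambda^2\\
&=L(x,v,\lambda\varphi_\lambda(x))-\lambda\theta+o(\lambda).
\end{align*}
The last line holds uniformly on $S$, by {\bf(L3)} and the convergence $\varphi_\lambda\to w$. Outside $S$, inequality \eqref{outside} gives $d_x\varphi_\lambda(v)\le L(x,v,\lambda\varphi_\lambda(x))-1$. Taking the supremum over $v$ in \eqref{defH}, we obtain $H(x,d_x\varphi_\lambda,\lambda\varphi_\lambda(x))\le-\lambda\theta/2$ for small $\lambda$.
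\end{proof}

\section{The solutions are equibounded and equi-Lipschitz}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{bounds}]
\emph{Existence.} By monotonicity, $\hat u_-=\hat u-\max\hat u\le0$ is a subsolution of \eqref{HJl} and $\hat u_+=\hat u-\min\hat u\ge0$ is a supersolution. So {\bf(V3)} gives a solution between them.

This also recovers the well-known fact that $\Mis\ne\emptyset$. Indeed, if $\Mis$ were empty, Proposition \ref{barrier} would apply to $w=\hat u_++1$. By Lemma \ref{touch}, the solution just found would then exceed $\hat u_+$ for small $\lambda$.

In the rest of the proof, $u_\lambda$ is an arbitrary solution of \eqref{HJl}.

\smallskip
\emph{Lower bound.} Since $a\ge0$, condition {\bf(L4)} lets us apply Proposition \ref{barrier} to $w=\hat u_--1\le-1$. Choose $\lambda_1>0$ such that \eqref{strict} holds and $w-1\le\varphi_\lambda\le0$ for $0<\lambda\le\lambda_1$. For $\lambda>\lambda_1$, redefine $\varphi_\lambda:=\varphi_{\lambda_1}$. Then \eqref{strict} still holds, because $\lambda\varphi_{\lambda_1}\le\lambda_1\varphi_{\lambda_1}$. Lemma \ref{touch} gives $u_\lambda\ge-C:=\min w-1$ for all $\lambda>0$.

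\smallskip
\emph{Lipschitz bound.} For $\lambda\le\lambda_0$, the function $u_\lambda$ is therefore a subsolution of $H(x,d_xu,-\lambda_0C)=0$, and {\bf(V1)} applies.

\smallskip
\emph{Upper bound.} Pick $\mu\in\Mis$. If $\min u_\lambda>0$, then Lemma \ref{closed}, {\bf(L0)} and {\bf(L3)} give, as $r\to0^+$,
$$0\le\int L(x,v,\lambda u_\lambda(x))\,\dd\mu\le\int L(x,v,r)\,\dd\mu=-r\int a\,\dd\mu+o(r),$$
contrary to {\bf(L4)}. Hence $z=\max(u_\lambda,0)$ vanishes somewhere. Let a test function touch $z$ from above at $x$, with differential $p$. If $z(x)>0$, then $H^0(x,p)\le H(x,p,\lambda u_\lambda(x))\le0$. If $z(x)=0$, then $p=0$. In both cases $\|p\|_x\le K$. By {\bf(V1)}, $z$ is $K$-Lipschitz, and so $u_\lambda\le K\operatorname{diam}M$.
\end{proof}

\section{Proof of the convergence result}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_n\to0^+$, and let $u_n$ be any solution of (HJ$_{\lambda_n}$). By Theorem \ref{bounds} and the Arzel\`a--Ascoli theorem, a subsequence, still denoted $u_n$, converges uniformly to a function $u$. By {\bf(V2)}, $u$ is a critical solution. It suffices to show that $u$ is the largest element of $\mathcal S$, since this determines $u$ independently of all choices.

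Let $\mu\in\Mis$. Since $\int L^0\,\dd\mu=0$, Lemma \ref{closed} and {\bf(L3)} give
$$0\le\frac1{\lambda_n}\int L(x,v,\lambda_nu_n(x))\,\dd\mu\longrightarrow-\int au\,\dd\mu.$$
Hence $u\in\mathcal S$.

Let $w\in\mathcal S$ and $\varepsilon>0$. By {\bf(L4)}, $\int a(w-\varepsilon)\,\dd\mu<0$ for all $\mu\in\Mis$. Proposition \ref{barrier} provides barriers $\varphi_\lambda\to w-\varepsilon$, and Lemma \ref{touch} gives $u_n>\varphi_{\lambda_n}$ for large $n$. Thus $u\ge w-\varepsilon$, and letting $\varepsilon\to0$ we get $u\ge w$.
\end{proof}

\section{An extension to discounts of any order}\label{sec:ext}

For $q>0$, put $f_q(r)=\operatorname{sgn}(r)|r|^q$. Ni and Zavidovique \cite{NZ} replace {\bf(L3)} by the following condition.
\begin{itemize}
\item[\bf(L3$_q$)] There is a continuous function $a\ge0$ on $TM$ such that $L(x,v,u)=L^0(x,v)-a(x,v)f_q(u)+o(|u|^q)$ as $u\to0$, uniformly on compact subsets of $TM$.
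\end{itemize}
They prove convergence when $H$ is strictly increasing in $u$. The barriers give the same conclusion under {\bf(L0)}.

\begin{thm}
Assume {\bf(L0)}--{\bf(L2)}, {\bf(L3$_q$)} and {\bf(L4)}. Then Theorems \ref{bounds} and \ref{main} hold, with \eqref{constraint} replaced by the condition $\int af_q(w)\,\dd\mu\le0$ for all $\mu\in\Mis$.
\end{thm}

\begin{proof}
Sections \ref{sec:prelim} and \ref{sec:lemma} do not use {\bf(L3)}. In Proposition \ref{barrier}, replace $aw$ by $af_q(w)$ and set
$$\varphi_\lambda=(1-A\lambda^q)\,w_{\lambda^{2q}}+\lambda^q\psi.$$
Since $f_q$ is continuous and $f_q(\lambda r)=\lambda^qf_q(r)$, we have $L(x,v,\lambda\varphi_\lambda)=L^0-\lambda^qaf_q(w)+o(\lambda^q)$ uniformly on $S$. The same computation gives $H(x,d_x\varphi_\lambda,\lambda\varphi_\lambda)\le-\lambda^q\theta/2$ for small $\lambda$.

In Section \ref{sec:bounds}, note that $w\le-1$ implies $f_q(w)\le-1$, and that $\int L(x,v,r)\,\dd\mu=-r^q\int a\,\dd\mu+o(r^q)$ as $r\to0^+$. In Section \ref{sec:conv}, divide by $\lambda_n^q$ instead of $\lambda_n$. Finally, $f_q(w)-f_q(w-\varepsilon)$ has a positive minimum on $M$. So {\bf(L4)} gives $\int af_q(w-\varepsilon)\,\dd\mu<\int af_q(w)\,\dd\mu\le0$ for $w\in\mathcal S$ and $\mu\in\Mis$, as the last step requires.
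\end{proof}

\end{document}
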